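\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The maximum number of linear regions\\ of deep maxout and ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum number of linear regions of one layer of maxout units with $n$ inputs is known exactly, and the product of these maxima over the layers is an upper bound for a deep network. Known constructions miss this product by a factor of about $n^n/n!$ in every layer but the last. We close this gap. For every rank and depth, and also for ReLU networks, the product is correct up to a factor $1-O_n(\log w/w)$ for each layer of width $w$. We also decide when it is exact: for $n\ge2$ and widths at least $n$, this happens if and only if every layer but the last consists of $n$ or $n+1$ maxout units of rank two. For widths strictly between $n$ and $2n$ the product has the wrong order of growth in the rank, and we determine the right one. Finally, we find the leading term for wide networks without biases.
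\end{abstract}

\section{Introduction}

A feedforward network with piecewise linear activations computes a piecewise linear function. The largest possible number of linear regions of this function is a standard measure of the expressive power of an architecture; see \cite{HMST} for a survey. We study this number for maxout units \cite{Goodfellow}, which return the largest of $k$ affine functions, and for rectified linear units (ReLUs), which are special maxout units of rank $k=2$.

For one layer the problem is solved. Mont\'ufar, Ren and Zhang \cite[Theorem~3.6]{MRZ} proved that the maximum number of regions of $m$ units of ranks $k_1,\dots,k_m$ on $\RR^n$ is
\begin{equation}\label{eq:R}
R=\sum_{S\subseteq[m],\ |S|\le n}\ \prod_{i\in S}(k_i-1).
\end{equation}
Goujon, Etemadi and Unser \cite{GEU} extended this formula to arbitrary convex partitions.

For $L$ layers with individual maxima $R_1,\dots,R_L$, the number of regions is at most $R_1\cdots R_L$. We call this the \emph{product bound}. Bounds of this kind, and refinements that track losses of dimension, appear in \cite{Raghu,Notes,STR,HvdG,MRZ,GEU}. The best lower bounds for wide networks rest on the folding construction of Mont\'ufar, Pascanu, Cho and Bengio \cite{MPCB}, which was sharpened for ReLUs by Serra, Tjandraatmadja and Ramalingam \cite{STR} and for maxout units in \cite{MRZ}. It splits a layer into $n$ groups, each of which folds one coordinate. A layer with $K=\sum_i(k_i-1)$ breakpoints then contributes about $(K/n)^n$, whereas $R$ is about $K^n/n!$. So the two bounds have the same order when $n$ and $L$ are fixed and the widths are at least $2n$, but their ratio is roughly $(n^n/n!)^{L-1}$, which is exponential in $n(L-1)$. Exact values are known for ReLU networks with one input \cite{STR}. Recent work treats related models: Su and Liu \cite{SL} found the order of growth for piecewise linear Kolmogorov--Arnold networks, and Balakin, Cox, Loho and Sturmfels \cite{BCLS} studied maxout networks with nonnegative weights. To our knowledge, the leading constant for deep maxout or ReLU networks has not been determined for any $n\ge2$.

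We extend formula \eqref{eq:R} to every depth, up to an explicit error: for wide layers, the maximum number of regions is asymptotically equal to the product bound (Theorem~\ref{thm:main}). The construction folds along a generic arrangement of hyperplanes, so that almost all of its regions are mapped over a common point. This raises the question whether the product bound is exact once the layers are wide enough. For $n\ge2$ it is not, and we classify the architectures of width at least $n$ that attain it (Theorem~\ref{thm:exact}). We also find the order of growth for all networks of a common rank whose layers are wider than the input (Theorem~\ref{thm:narrow}), and the leading term for wide networks without biases (Theorem~\ref{thm:nobias}). These last two results improve the upper bounds of \cite{MRZ}.

\smallskip
Section~\ref{sec:def} contains definitions and two lemmas, and Section~\ref{sec:main} states the results. Section~\ref{sec:fold} presents the folding construction. Section~\ref{sec:perfect} shows that a layer can rarely fold all of its regions, and Section~\ref{sec:narrow} treats narrow layers by means of the upper bound theorem for polytopes. Section~\ref{sec:discussion} lists what remains open.

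\section{Definitions and basic tools}\label{sec:def}

\subsection{Maxout networks}

A \emph{maxout unit} of rank $k\ge2$ is the maximum of $k$ affine functions, called its \emph{features}. A \emph{layer} of width $m$ is a map whose $m$ coordinates are maxout units. A network $\Net$ is specified by its number $n$ of inputs, its widths $n_1,\dots,n_L$, and the ranks $k_{l,i}$ of the units in each layer $l$. It represents all compositions of layers with these data. We call the layers $1,\dots,L-1$ \emph{inner}. In a ReLU network every unit has the form $\ell_+=\max\{0,\ell\}$ with $\ell$ affine.

The \emph{linear regions} of a represented function are the connected components of the set where it is locally affine, and $N(\Net)$ is their maximum number. The number of regions is at least the number of distinct affine pieces.

The \emph{pattern} of an input records, for each unit, the least index of a feature attaining the maximum. The inputs with a given pattern form a convex set. If its interior is nonempty, we call the interior a \emph{cell}. The union of the cells is dense and the function is affine on each of them, so there are at least as many cells as regions. For a single layer, distinct cells have distinct affine pieces, and the two numbers agree.

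We write $R_l$ for the number \eqref{eq:R} formed with the ranks of layer $l$ and the input dimension $n$ of the network. If $K=\sum_i(k_i-1)>n$, then
\begin{equation}\label{eq:RK}
R\le\sum_{j=0}^n\frac{K^j}{j!}\le\frac{K^n}{n!}\Big(1-\frac nK\Big)^{-1}.
\end{equation}

\subsection{The cells of one layer}

The first part of the next lemma is the upper bound of \cite{MRZ,GEU}. We also need the other two parts, so we give a proof. It uses a sweeping argument in the style of Wegner \cite{Wegner}; compare also \cite{BGT}, on which \cite{GEU} relies.

\begin{lemma}[Patterns of a layer]\label{lem:helly}
Consider a layer with $n$ inputs and ranks $k_1,\dots,k_m$, and an open convex set $\Omega\subseteq\RR^n$. Let $\Pi$ be the set of patterns of the cells meeting $\Omega$, and let $\Pi_S$ be its projection to the coordinates in $S\subseteq[m]$.
\begin{enumerate}[label=(\alph*),nosep]
\item $|\Pi|\le R$.
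\item If $|\Pi|=R$, then $\Pi_S=\prod_{i\in S}[k_i]$ whenever $|S|\le n$.
\item If $m\ge n$, then $|\Pi|\le\sum_{|S|=n}|\Pi_S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point $p_\pi$ in the cell of each $\pi\in\Pi$, and put $P_{i,a}=\conv\{p_\pi:\pi_i=a\}$. For fixed $i$ these polytopes are disjoint. Let $z_\pi$ be the point of least norm in $\bigcap_iP_{i,\pi_i}$. Apply Helly's theorem to these $m$ polytopes and the open ball $\{x:|x|<|z_\pi|\}$. It gives a set $S_\pi$ of at most $n$ indices such that $z_\pi$ is also the point of least norm in $\bigcap_{i\in S_\pi}P_{i,\pi_i}$. If $\sigma\in\Pi\setminus\{\pi\}$ agrees with $\pi$ on $S_\pi$, then $z_\sigma$ lies in this intersection and differs from $z_\pi$, so $|z_\sigma|>|z_\pi|$. Hence the indicator functions of the conditions $\sigma|_{S_\pi}=\pi|_{S_\pi}$ form a triangular basis of $\RR^\Pi$. This proves (c).

Let $V$ be the span of the functions on $\prod_i[k_i]$ that depend on at most $n$ coordinates. The products $\prod_{i\in S}\mathbf 1[\sigma_i=a_i]$ with $|S|\le n$ and all $a_i\ge2$ form a basis, so $\dim V=R$. We have shown that the restriction $V\to\RR^\Pi$ is onto, which gives (a). If $|\Pi|=R$, it is also injective, so no indicator of a pattern on $S$ vanishes on $\Pi$. This gives (b).
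\end{proof}

\subsection{Regular zeros}

\begin{definition}[Realized maps and regular zeros]
A sequence of layers \emph{realizes} a map $\Phi\colon\RR^n\to\RR^n$ if $\Phi$ is a composition of such layers, with $n$ inputs, followed by an affine map. A zero of $\Phi$ is \emph{regular} if $\Phi$ agrees near it with an invertible affine map.
\end{definition}

The final affine map can be absorbed into the next layer, so realized maps can be composed within a network. The following is a local form of the folding principle of \cite{MPCB}.

\begin{lemma}[Regular zeros multiply]\label{lem:compose}\
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Phi$ and $\Psi$ have $Z$ and $Z'$ regular zeros, then $\Psi\circ(\tau\Phi)$ has at least $ZZ'$ for all large $\tau$.
\item If the inner layers of $\Net$ realize a map with $Z$ regular zeros, then $N(\Net)\ge ZR_L$. This also holds for ReLU networks with $n_L>n$.
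\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint neighborhoods of the regular zeros of $\Phi$ on which it equals invertible affine maps $\Phi_1,\dots,\Phi_Z$. These maps are distinct. For large $\tau$, the image of each neighborhood under $\tau\Phi$ contains any prescribed bounded set. This proves (a).

For (b), take a layer $F$ on $\RR^n$ with $R_L$ cells \cite[Proposition~3.4]{MRZ} and perturb it generically. In the ReLU case, orient the units so that no cell has all units inactive, which is possible as $R_L<2^{n_L}$. Write the affine piece of $F$ on a cell $C$ as $M_Cx+c_C$. By genericity the vectors $c_C$ are distinct, and $M_C\Phi_i\ne M_C\Phi_j$ for $i\ne j$. For large $\tau$, all the maps $\tau M_C\Phi_j+c_C$ occur as pieces of $F\circ(\tau\Phi)$. Any two of them coincide for at most one value of $\tau$.
\end{proof}

\section{Number of linear regions for deep networks}\label{sec:main}

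\subsection{Previous bounds}

\begin{proposition}[{\cite[Proposition~3.11, Theorem~3.12]{MRZ}}]\label{prop:known}
Every network satisfies $N(\Net)\le R_1\cdots R_L$. If all ranks equal $k$ and the inner widths are multiples of $2n$, then
\[
N(\Net)\ge R_L\prod_{l<L}\Big(\frac{n_l(k-1)}{n}+1\Big)^n.
\]
\end{proposition}

The upper bound holds for the number of cells, by Lemma~\ref{lem:helly}(a) applied in each cell of the preceding layers. For ReLU networks with all $n_l\ge3n$, the best lower bound known to us is $R_L\prod_{l<L}(\lfloor n_l/n\rfloor+1)^n$ \cite[Theorem~8]{STR}. The upper bound \cite[Theorem~1]{STR} equals the product bound when all $n_l\ge2n$.

\subsection{Wide networks}

Put $\delta_l=\max_i(k_{l,i}-1)\big/\sum_i(k_{l,i}-1)$. If the units of layer $l$ have equal ranks, then $\delta_l=1/n_l$.

\begin{theorem}[Sharp leading term for every depth]\label{thm:main}
For a maxout network with $n$ inputs and any depth, widths and ranks,
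\[
\prod_{l=1}^{L-1}\Big(1-16n^3\,\delta_l\log_2\frac2{\delta_l}\Big)_{\!+}\ \le\ \frac{N(\Net)}{R_1\cdots R_L}\ \le\ 1 .
\]
If the units of an inner layer $l$ have equal ranks and $n_l\ge36n$, its factor may be replaced by $(1-6\sqrt{n/n_l})^n$. The same bounds hold for ReLU networks with $n_L>n$.
\end{theorem}

For $L=1$ the statement is formula \eqref{eq:R}. The lower bound rests on three results.
\begin{description}[font=\normalfont,leftmargin=4mm,nosep]
\item[Lemma~\ref{lem:insert}] replaces one breakpoint hyperplane by a thin zigzag, which creates regular zeros wherever this hyperplane meets $n-1$ others.
\item[Proposition~\ref{prop:flat}] applies this operation to all hyperplanes of a generic arrangement.
\item[Theorem~\ref{thm:tree}] applies it recursively along a binary tree, making the arrangement generic after each step.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
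The upper bound is Proposition~\ref{prop:known}. By Theorem~\ref{thm:tree} or Proposition~\ref{prop:flat}, each inner layer realizes a map whose number of regular zeros is at least $R_l$ times the stated factor. In rank two these maps use only ReLUs. Now apply Lemma~\ref{lem:compose}.
\end{proof}

\begin{example}\label{ex:main}\
\begin{enumerate}[leftmargin=*]
\item Fix $n$. If all ranks equal $k$ and $\sum_l\log(2n_l)/n_l\to0$, then uniformly in $k$
\[
N(\Net)\sim\prod_{l=1}^L\frac{(n_l(k-1))^n}{n!}.
\]
The depth may grow. For ReLU networks the formula reads $N(\Net)\sim\prod_l\binom{n_l}{n}$.
\item The error term cannot be replaced by $o(\delta_l)$. Take $n=1$, a first layer with an odd number $m$ of units of rank three, and a second layer of rank two. Then $R_1=2m+1$ and $R_2=n_2+1$. A linear combination of the first-layer units has at most $m-1$ breakpoints of one of the two signs. Up to sign it is therefore concave on each of at most $m$ intervals, and even after adding a constant it has at most $2m$ regular zeros. Hence $N(\Net)\le R_1+2mn_2\le\big(1-\frac1{4m+2}\big)R_1R_2$.
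\end{enumerate}
\end{example}

\subsection{Networks attaining the product bound}

\begin{theorem}[Equality in the product bound]\label{thm:exact}
Let $n\ge2$ and $L\ge2$, and let all widths be at least $n$. A maxout network satisfies $N(\Net)=R_1\cdots R_L$ if and only if every inner layer consists of $n$ or $n+1$ units, all of rank two.
\end{theorem}

In particular, for $n\ge2$, $L\ge2$ and widths at least $2n$, the ReLU bound of \cite{STR} is never attained, although it is asymptotically exact.

\begin{proof}
Necessity follows from Lemma~\ref{lem:reduce}, Proposition~\ref{prop:rank3} and Theorem~\ref{thm:rank2}. For sufficiency, by Lemma~\ref{lem:compose} it is enough to realize maps with $R$ regular zeros. With $n$ units, the map $(|x_i|-1)_{i\le n}$ has $2^n$ of them. With $n+1$ units, identify $\RR^n$ with $\{x\in\RR^{n+1}:\sum_ix_i=1\}$, put $\phi(t)=\max\{t,-(n+1)t\}$, and take $(\phi(x_i)-\phi(x_{n+1}))_{i\le n}$. Consider the cell where exactly the coordinates in $J\subsetneq[n+1]$ are negative. The affine piece on this cell has the unique zero given by $x_i=s$ for $i\notin J$ and $x_i=-s/(n+1)$ for $i\in J$, where $1/s=n+1-|J|-|J|/(n+1)>0$. This zero lies in the cell, so there are $2^{n+1}-1=R$ regular zeros.
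\end{proof}

\subsection{Narrow networks}

Call an inner layer \emph{narrow} if $n_l<2n$. Call all other layers, including the last one, \emph{wide}. A \emph{run} is a maximal set of consecutive narrow layers.

\begin{theorem}[Order of growth]\label{thm:narrow}
Suppose that all ranks equal $k$, that $n_l>n$ for $l<L$, and that $n_L\ge n$. Then
\[
N(\Net)=\Theta\Big(k^E\prod_{l=1}^Ln_l^{\,n}\Big),\qquad
E=n\cdot\#\{\text{wide layers}\}+\sum_{\text{runs }J}\Big\lfloor\frac12\sum_{l\in J}n_l\Big\rfloor ,
\]
with constants depending only on $n$ and $L$.
\end{theorem}

The proof is in Section~\ref{sec:narrow}. The product bound has exponent $nL$, so it has the right order in $k$ exactly when no layer is narrow. For constant width $w$ with $n<w<2n$, the true exponent is $n+\lfloor(L-1)w/2\rfloor$.

\subsection{Networks without biases}

A network is \emph{without biases} if all its features are linear.

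\begin{theorem}[Leading term without biases]\label{thm:nobias}
Consider a network without biases, with $d+1\ge2$ inputs and $L$ layers of rank-$k$ units, each of width at least $w$. Then
\[
N(\Net)=\big(1+O(w^{-1/2})\big)\,\big(1+(k-1)^{-d}\big)\prod_{l=1}^L\frac{(n_l(k-1))^d}{d!},
\]
where the implied constant depends only on $d$ and $L$.
\end{theorem}

The proof is in Section~\ref{sec:nobias}. In the upper bound of \cite[Theorem~3.12]{MRZ}, the factor $1+(k-1)^{-d}$ occurs once for every layer.

\section{Folding along generic arrangements}\label{sec:fold}

\subsection{Ridge maps}

A \emph{ridge unit} with $r$ hinges is a function $\sum_{j=1}^rc_j(\langle w,x\rangle-t_j)_+$ with $w\ne0$, all $c_j>0$, and distinct $t_j$. It is a maxout unit of any rank at least $r+1$, and it is a ReLU if $r=1$. A \emph{ridge map} is a sum $G=\sum_iv_if_i$ of ridge units $f_i$ with nonzero coefficients $v_i\in\RR^n$. Expanding the units, we write
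\[
G=\sum_h(\ell_h)_+\,a_h ,
\]
where $h$ runs over all hinges, $\ell_h$ is affine and $a_h\in\RR^n$. For $x\in\RR^n$ let $G_x$ be the affine map $\sum_{h:\,\ell_h(x)>0}\ell_h\,a_h$.

\begin{definition}[$S$-points]
Let $x\in\RR^n$ and $S=\{h:\ell_h(x)=0\}$. We call $x$ an \emph{$S$-point}, or a point of \emph{type} $S$, if the square linear system
\begin{equation}\label{eq:system}
\ell_h(y)=0\quad(h\in S),\qquad G_x(y)+\sum_{h\in S}\mu_ha_h=0
\end{equation}
has a unique solution $(y,\mu)\in\RR^n\times\RR^S$, and this solution has $y=x$. Its coordinates $\mu_h$ are the \emph{multipliers} $\lambda_h(x)$.
\end{definition}

We use three facts. First, $\emptyset$-points are regular zeros. Second, an $S$-point persists under small changes of the parameters, and its positive multipliers stay positive. Third, for generic parameters, every set $S$ of $n$ hinges from distinct units has an $S$-point. Indeed, their hyperplanes meet in a single point, which lies on no other hyperplane, and their vectors $a_h$ form a basis.

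\subsection{Inserting a zigzag}

\begin{lemma}[Insertion]\label{lem:insert}
Let $h$ be a hinge of a ridge map $G$, let $X$ be a finite set of points that have a type, and let $q,r\ge1$ with $\kappa=2qr\ge4$. There is a ridge map $G'$ with $2q$ additional units of $r$ hinges each, and there are hinges $h',h''$ of two different new units, such that the following holds for each $S$-point $x\in X$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $h\notin S$, then $x$ is an $S$-point of $G'$ with the same multipliers.
\item If $h\in S$, then near $x$ the map $G'$ has at least $\kappa-2$ points of type $S\setminus\{h\}$, and at least $\kappa$ if $\lambda_h(x)>0$. It also has a point of type $(S\setminus\{h\})\cup\{h'\}$ with $\lambda_{h'}>0$, and one of type $(S\setminus\{h\})\cup\{h''\}$ with $\lambda_{h''}>0$. At all these points, the multipliers of $S\setminus\{h\}$ that were positive at $x$ are positive.
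\end{enumerate}
All the points so obtained from $X$ are distinct.
\end{lemma}

\begin{proof}
Let $\zeta\colon\RR\to\RR$ be the continuous function that vanishes outside $(0,\kappa)$, is affine between consecutive integers, and satisfies $\zeta(j)=(-1)^{j+1}$ for $0<j<\kappa$. Since $\kappa$ is even,
\[
\zeta(t)=\sum_{j=0}^\kappa(-1)^j\gamma_j(t-j)_+\qquad\text{with all }\gamma_j>0.
\]
Fix $T>0$ larger than all the numbers $|\lambda_h(x)|$. For small $\epsilon>0$ put
\[
G'=G+T\,\zeta(\ell_h/\epsilon)\,a_h .
\]
The term $j=0$ multiplies the existing hinge $h$ by a positive factor. Distribute the $qr$ terms with odd $j$ among $q$ new units, and the $qr$ terms with even $j>0$ among $q$ further units. Let $h'$ and $h''$ be the hinges for $j=1$ and $j=2$. Part (a) holds for small $\epsilon$, because $\zeta$ vanishes outside $(0,\kappa)$.

Suppose that $h\in S$. In \eqref{eq:system}, replace the equation $\ell_h(y)=0$ by $\ell_h(y)=\epsilon t$. The solution $(y(t),\mu(t))$ is affine in $t$, and it tends to $(x,\lambda(x))$ uniformly on $[0,\kappa]$ as $\epsilon\to0$. So for small $\epsilon$, the old hinges outside $S$ keep their signs at $y(t)$, and positive multipliers stay positive. For $t\in[0,\kappa]$ we then have
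\[
G'(y(t))+\sum_{g\in S\setminus\{h\}}\mu_g(t)\,a_g=\psi(t)\,a_h,\qquad \psi(t)=T\zeta(t)+\epsilon t-\mu_h(t).
\]
The function $\psi$ tends to $T\zeta-\lambda_h(x)$. Thus $\psi(j)$ has sign $(-1)^{j+1}$ for $0<j<\kappa$, and also for $j=0,\kappa$ if $\lambda_h(x)>0$. It follows that $\psi$ has a zero inside $\kappa-2$, respectively $\kappa$, of the unit intervals.

Each such zero $t$ gives a point $y(t)$ of type $S\setminus\{h\}$. To see that the solution of its system is unique, note that $G'_{y(t)}-G_x$ is $a_h$ times an affine function of $\ell_h$. Every solution therefore lies on the line $\{y(s):s\in\RR\}$, where the system reduces to the vanishing of a nonconstant affine piece of $\psi$.

For the same reason, $y(1)$ and $y(2)$ have the two remaining types. The vector of the new hinge $j$ is a positive multiple of $(-1)^ja_h$, so its multiplier has the sign of $(-1)^{j+1}\psi(j)>0$. Finally, the points obtained from one $x$ have distinct values of $\ell_h$, and they tend to $x$ as $\epsilon\to0$.
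\end{proof}

\begin{proposition}[One round of insertions]\label{prop:flat}
A layer of $m\ge36n$ units of rank $k$ realizes a ridge map with at least $(1-6\sqrt{n/m})^nR$ regular zeros.
\end{proposition}

\begin{proof}
Put $\xi=\sqrt{n/m}$, $q=\lfloor1/\xi\rfloor$ and $M=\lfloor m/(2q+1)\rfloor\ge n$. Start with $M$ generic units with one hinge each, and let $X$ consist of their $\binom Mn$ vertices. Apply Lemma~\ref{lem:insert} to the $M$ hinges in turn, with $r=k-1$. This gives at least $\binom Mn(2qr-2)^n$ regular zeros. With $K=mr$ we have
\[
(M-n+1)(2qr-2)\ge\Big(\frac m{2q+1}-n\Big)(2q-2)r\ge K\Big(1-\frac3{2q+1}-\frac{2qn}m\Big)\ge K(1-5\xi).
\]
By \eqref{eq:RK}, the number of zeros is at least $(1-5\xi)^n(1-\xi)R\ge(1-6\xi)^nR$.
\end{proof}

\subsection{A tree of insertions}

Proposition~\ref{prop:flat} loses zeros at the ends of each zigzag, and also because the hyperplanes of one zigzag are parallel. Positive multipliers remove the first loss. Generic perturbations between insertions reduce the second.

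\begin{theorem}[Folding almost all cells]\label{thm:tree}
Let $r_i=k_i-1$, $K=\sum_ir_i$ and $\delta=\max_ir_i/K$. A layer with $n$ inputs and ranks $k_1,\dots,k_m$ realizes a ridge map with at least $\big(1-16n^3\delta\log_2(2/\delta)\big)R$ regular zeros.
\end{theorem}

\begin{proof}
Write $\Lambda=\log_2(2/\delta)$. We may assume that $16n^3\delta\Lambda<1$ and $r_1\ge\dots\ge r_m$. Put $M=\lfloor(m-1)/4\rfloor$. Consider the binary tree on $\{1,\dots,M\}$ in which the children of $u$ are $2u$ and $2u+1$, and the root has depth $0$. Give node $u$ exactly $\kappa_u=4r_{4u+1}$ \emph{tokens}. Let $W_u$ be the number of tokens in the subtree rooted at $u$, and put $\kappa_u=W_u=0$ for $u>M$. The total number of tokens is
\[
W=W_1\ge r_5+\dots+r_m\ge(1-4\delta)K\ge K/2.
\]

\emph{Construction.} Let the first unit have a single hinge $h_1$. For $u=1,\dots,M$, apply Lemma~\ref{lem:insert} to $h_u$ with $q=2$ and $r=r_{4u+1}$, using the units $4u-2,\dots,4u+1$. Name the two new hinges $h_{2u}$ and $h_{2u+1}$, and then perturb all parameters generically. The hinges $h_u$ belong to distinct units. We identify $h_u$ with $u$.

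During this process we maintain a set $X$ of points, initially empty, whose types consist of nodes not yet processed. Each step replaces $X$ by the points supplied by the lemma, omitting those whose type contains an index larger than $M$. In addition, just before processing the first node of depth $s$, we add the $S$-points of all \emph{new} sets $S$. These are the sets of $n$ nodes of depth $s$ that contain two siblings, and the set $\{1\}$ if $n=1$ and $s=0$. Their points are not already in $X$. Indeed, at that moment each type in $X$ arises from a set of nodes of depth $s-1$ by deleting some nodes and replacing each of the others by one child.

Give an $S$-point the weight $\prod_{u\in S}W_u'$, where $W_u'=W_u$ if its multiplier $\lambda_u$ is positive, and $W_u'=W_u-2$ otherwise. Since $W_u=\kappa_u+W_{2u}+W_{2u+1}$, Lemma~\ref{lem:insert} shows that no step decreases the total weight of $X$. At the end all types are empty. So the number $Z$ of regular zeros satisfies
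\begin{equation}\label{eq:Z}
Z\ge\sum_{S\text{ new}}\ \prod_{u\in S}(W_u-2)\ge\sum_{S\text{ new}}\ \prod_{u\in S}(W_u-\kappa_u).
\end{equation}

\emph{Counting.} Call $n$ tokens \emph{separated} if, for some $s$, they lie strictly below $n$ distinct nodes of depth $s$. For the least such $s$ these nodes form a new set. By \eqref{eq:Z}, $Z$ is at least the number of separated sets of tokens.

Draw $n$ tokens independently and uniformly, and let $P$ be the probability that they are not separated. Then $Z\ge(1-P)W^n/n!$. Let $\omega_d$ be the proportion of tokens at depth $d$, so that
\[
\omega_d\le2^d\cdot4r_1/W\le8\delta\,2^d.
\]
The numbers $\kappa_u$ are nonincreasing. A node of depth $s$ has at most $2^j$ descendants at depth $s+j$, and each has at most the average number of tokens of the $2^{s+j-1}$ nodes one level higher. The proportion of tokens strictly below a node of depth $s$ is therefore at most $\sum_{j\ge1}2^{1-s}\omega_{s+j-1}\le2^{1-s}$.

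If the drawn tokens are not separated and their least depth is $d$, then either $d=0$, or two of them lie strictly below the same node of depth $d-1$. A union bound over the token of depth $d$ and this pair gives
\[
P\le n\omega_0+n\binom n2\sum_{d\ge1}\omega_d\,2^{2-d}.
\]
The terms with $d\le\log_2(1/\delta)$ contribute at most $32\delta(\Lambda-1)$ to the sum, and the others at most $4\delta$. Thus $P\le8n\delta+16n^2(n-1)\delta\Lambda$. By \eqref{eq:RK} and $1/K\le\delta$,
\[
Z/R\ge(1-P)(1-4\delta)^n(1-n\delta)\ge1-13n\delta-16n^2(n-1)\delta\Lambda\ge1-16n^3\delta\Lambda.\qedhere
\]
\end{proof}

\subsection{Folding without biases}\label{sec:nobias}

\begin{proof}[Proof of Theorem~\ref{thm:nobias}]
In this proof $R_l$ denotes \eqref{eq:R} in dimension $d$.

\emph{Upper bound.} By \cite[Theorem~3.6]{MRZ}, layer $l$ has at most $R_l^0=\binom{n_l-1}d+R_l\le2R_l$ cells on $\RR^{d+1}$. We claim that the network has at most $R_1^0R_2\cdots R_L$ cells, which is the required bound. If the first layer has only one cell, it is linear, and the claim follows by induction on $L$ since $R_1^0\ge2$. Otherwise each of its cells is a convex cone inside an open halfspace $\{\eta>0\}$ with $\eta$ linear. The cells of the network inside this cone are cones too, and are determined by their traces on $\{\eta=1\}$. By Lemma~\ref{lem:helly}(a) there are at most $R_2\cdots R_L$ of them.

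\emph{Lower bound.} Write the input as $(x,y)\in\RR^d\times\RR$. Let $q=\lfloor\sqrt{n_1}\rfloor$ and $J=2q(k-1)$. Put $\gamma_0=\gamma_{2q}=1$ and $\gamma_j=2$ for $0<j<2q$, and define
\begin{align*}
\phi(t,y)&=\max_{0\le j<k}\ \sum_{0\le i<j}(t-2qiy),\qquad
z_0(t,y)=\sum_{j=0}^{2q}(-1)^j\gamma_j\,\phi(t-jy,y),\\
p(t,y)&=(t+y)_+-t_+-(t-Jy)_++(t-(J+1)y)_+ .
\end{align*}
The function $\beta(t)=\sum_j(-1)^j\gamma_j(t-j)_+$ is the distance from $t$ to $2\mathbb Z$ on $[0,2q]$, and is zero elsewhere. We have $\phi(t,1)=\sum_{i=0}^{k-2}(t-2qi)_+$ and $\phi(t,-1)=(k-1)(t+q(k-2))_+$. Therefore
\[
z_0(t,1)=\sum_{i=0}^{k-2}\beta(t-2qi),\qquad z_0(t,-1)=(k-1)\,\beta(t+qk).
\]
These two functions are supported in $[0,J]$ and $[-J,0]$ respectively. The functions $p(\cdot,\pm1)$ have compact support and equal $1$ on these intervals. So $z=z_0-p/2$ uses $2q+5$ units and has compact support on the lines $y=\pm1$. It has at least $2q(k-1)$ regular zeros on $y=1$, and at least $2q$ on $y=-1$.

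Let $M=\lfloor(n_1-1)/(2q+5)\rfloor$. Choose generic linear forms $\ell_c$ on $\RR^{d+1}$ and generic vectors $a_c\in\RR^d$, and put $G=\sum_{c=1}^Mz(\ell_c/\epsilon,y)\,a_c$. On each hyperplane $y=\pm1$ the forms $\ell_c$ define $\binom Md$ vertices. For small $\epsilon$, only $d$ summands of $G$ are nonzero near each vertex. The restrictions of $G$ to the two hyperplanes thus have together at least
\[
\binom Md(2q)^d\big((k-1)^d+1\big)=\big(1-O(n_1^{-1/2})\big)\frac{n_1^d}{d!}\big((k-1)^d+1\big)
\]
regular zeros. Let one unit in every layer output $|y|$. The later layers can use this value in place of the constant $1$, so on $y=\pm1$ they act as layers of width $n_l-1$ with biases. Apply Theorem~\ref{thm:tree} to the remaining inner layers, and then Lemma~\ref{lem:compose}, whose choices can be made for both hyperplanes at once. The last output $|y|$ distinguishes the pieces on $y>0$ from those on $y<0$. This gives the lower bound.
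\end{proof}

\section{Layers with a zero in every cell}\label{sec:perfect}

\begin{definition}[Perfect maps]
A map $G\colon\RR^n\to\RR^n$ realized by one layer is \emph{perfect} if the layer has $R$ cells and each of them contains a regular zero of $G$.
\end{definition}

\begin{lemma}[Reduction to one layer]\label{lem:reduce}
Suppose that all widths are at least $n$ and $N(\Net)=R_1\cdots R_L$. Then every inner layer realizes a perfect map. Perfect maps remain perfect under small changes of the parameters.
\end{lemma}

\begin{proof}
In an extremal network, each layer $l$ divides each cell of the preceding layers into exactly $R_l$ cells. Fix $l<L$ and a cell $P$ of the first $l-1$ layers. Extend their affine piece from $P$ to $\RR^n$ and compose it with layer $l$. This gives a layer $F$ with $R_l$ cells. For $i\le n$, let $G_i$ be the difference of the first two features of unit $i$ in layer $l+1$, composed with $F$.

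Let $C$ be a cell of $F$. By Lemma~\ref{lem:helly}(b), the first $n$ units of layer $l+1$ take every pattern in $\{1,2\}^n$ on an open subset of $C\cap P$. In particular, no $G_i$ vanishes identically on $C$, and $G(C)$ meets every open orthant. A convex set with this property has $0$ in its interior. So $C$ contains a regular zero of $G$.

In a layer with $R$ cells no unit has two equal features, again by Lemma~\ref{lem:helly}(b). All maxima are then strict in the cells. Hence the cells and their regular zeros persist under perturbation, and Lemma~\ref{lem:helly}(a) leaves no room for new cells.
\end{proof}

\subsection{Units of rank at least three}

\begin{proposition}\label{prop:rank3}
If $n\ge2$, a layer with a unit of rank at least three realizes no perfect map.
\end{proposition}

\begin{proof}
Suppose that $G$ is perfect. We may take its parameters to be generic. Let $f$ be a unit of rank at least three and $a\ne0$ its coefficient in $G$. Each feature of $f$ is maximal somewhere, by Lemma~\ref{lem:helly}(b).

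At some point three features of $f$ are maximal. Otherwise each wall between two cells of $f$ would be open and closed in its hyperplane, so the walls would be disjoint hyperplanes. There are at least two walls, and for $n\ge2$ and generic parameters they are not parallel.

At such a point the equations of all ties are independent, by genericity. Moving the point slightly, we find three cells of the layer whose patterns differ only in the unit $f$. On these cells $G=G_0+af$ with one affine map $G_0$. Their three regular zeros lie in $G_0^{-1}(\RR a)$. This set is a line, since it is also the preimage of $\RR a$ under an invertible affine piece of $G$. On this line $G_0+af=\phi\,a$ with $\phi$ convex. But a convex function cannot have three isolated zeros.
\end{proof}

\subsection{Units of rank two}

A map realized by a layer of rank two has the form
\begin{equation}\label{eq:abs}
G=B-\sum_{i=1}^m|\ell_i|\,b_i ,
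\end{equation}
where $B\colon\RR^n\to\RR^n$ and the $\ell_i$ are affine, and $b_i\in\RR^n$. We call any map \eqref{eq:abs} perfect if the hyperplanes $H_i=\{\ell_i=0\}$ are in general position and every cell contains a regular zero. This condition is open, and it forces $b_i\ne0$. We write $x_C$ for the zero in a cell $C$, and $G_C$ for the affine piece on $C$.

\begin{lemma}[Restriction to a hyperplane]\label{lem:wall}
Let $G$ be perfect. Every facet of a cell that lies in $H_i$ contains a relative interior point $y$ with $G(y)\in\RR_{>0}\,b_i$. The induced map $H_i\to\RR^n/\RR b_i$ is perfect for the $m-1$ hyperplanes $H_i\cap H_j$, and these points $y$ are its zeros.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the cells on the two sides of the facet. Together with its relative interior they form a convex set, on which $G=G_0-|\ell_i|b_i$ with $G_0$ affine. As in the previous proof, $G_0^{-1}(\RR b_i)$ is a line through $x_C$ and $x_{C'}$. It crosses $H_i$ in a single point $y$, which lies in the relative interior of the facet and is a regular zero of the induced map. On the segment $[x_C,x_{C'}]$ we have $G=\phi\,b_i$, where $\phi$ is concave, vanishes at both ends, and has a breakpoint at $y$. Hence $\phi(y)>0$.
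\end{proof}

\begin{theorem}[Perfect maps of rank two]\label{thm:rank2}
If $n\ge2$ and the map \eqref{eq:abs} is perfect, then $m\le n+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:wall} it suffices to exclude $n=2$, $m\ge4$. After a perturbation, $B$ is invertible and the $b_i$ are pairwise independent. Call the point given by Lemma~\ref{lem:wall} the \emph{base point} of its edge, and let $v_{ij}=H_i\cap H_j$. We say that a vector $b$ is \emph{left} of $b_i$ if $\det(b_i,b)>0$, and \emph{right} of $b_i$ if $\det(b_i,b)<0$.

Apply Lemma~\ref{lem:wall} to the induced maps on $H_i$ and on $H_j$. It shows that $G(v_{ij})$ lies in the open cone spanned by $b_i$ and $b_j$. Moreover, $\det(b_i,G)$ changes sign at the base point of each edge of $H_i$. Hence:
\begin{equation}\label{eq:alternate}
\text{as $v_{ij}$ runs along $H_i$, the vector $b_j$ is alternately left and right of $b_i$.}
\end{equation}

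\emph{Step 1: counting corners.} The image of a cell is a convex polygon, possibly unbounded, with $0$ in its interior. So the argument of $G$ is strictly monotone along the boundary of the cell. Between the base points of two edges meeting at $v_{ij}$, it sweeps the cone spanned by $b_i$ and $b_j$. Around a bounded cell it makes one full turn. For an unbounded cell $C$, let $I_C$ be the closed arc of directions swept between the base points of its two unbounded edges. Its length $|I_C|$ is less than $2\pi$.

Let $\rho$ be a direction parallel to no $b_i$, and let $u(\rho)$ be the number of unbounded cells with $\rho\in I_C$. If $p$ and $q$ of the $b_i$ lie on the two sides of $\RR\rho$, then exactly $pq$ vertices have a cone containing $\rho$ or $-\rho$. Each vertex is a corner of four cells, and there are $\binom{m-1}2$ bounded cells. Therefore
\begin{equation}\label{eq:corners}
4pq=(m-1)(m-2)+u(\rho)+u(-\rho).
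\end{equation}

The $2m$ unbounded cells form pairs $C,C^*$ with opposite sign vectors. The unbounded edges of $C$ and $C^*$ lie on the same two lines $H_i,H_j$, so both arcs join $b_i$ to $b_j$. Each arc leaves $b_i$ toward the side containing $b_s$, where $v_{is}$ is the endpoint of the corresponding unbounded edge on $H_i$.

\emph{Step 2: odd $m$.} By \eqref{eq:alternate}, the arcs $I_C$ and $I_{C^*}$ leave $b_i$ in opposite directions and so are complementary. Thus $u(\pm\rho)=m$. For $\rho$ close to $b_1$, \eqref{eq:alternate} also gives $4pq=m^2-1$. Now \eqref{eq:corners} forces $m=3$.

\emph{Step 3: the argument of $B$ for even $m$.} Here $I_C=I_{C^*}$. Call $H_i$ \emph{positive}, with $\sigma_i=1$, if the vectors $b_s$ of its two extreme vertices are left of $b_i$. Otherwise call it \emph{negative}, with $\sigma_i=-1$. Every arc runs counterclockwise from the vector of a positive line to that of a negative line. So the signs alternate at infinity, and exactly $m/2$ lines are positive.

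Let $y_i,y_i^*$ be the base points of the unbounded edges of $H_i$. In each unbounded cell $C$, join the base points of the two unbounded edges to $x_C$ by segments. These paths $\Gamma_C$ form a simple closed curve $\Gamma$. It crosses $H_i$ only at $y_i$ and $y_i^*$, so $[y_i,y_i^*]$ lies in the closed disk bounded by $\Gamma$. By \eqref{eq:abs},
\[
G_C+G_{C^*}=2B .
\]

Suppose that $y_i$ is on the boundary of $C$. The affine function $\sigma_i\det(b_i,G_C)$ on $H_i$ vanishes at $y_i$ and is positive at the adjacent vertex, so it is positive on $(y_i,y_i^*]$. Likewise $\sigma_i\det(b_i,G_{C^*})$ is positive on $[y_i,y_i^*)$. Adding the two gives
\begin{equation}\label{eq:side}
\sigma_i\det(b_i,B)>0\quad\text{on }[y_i,y_i^*].
\end{equation}
A choice $\theta$ of the argument of $B$ at a point of this segment thus selects the argument $\alpha_i$ of $b_i$ for which $0<\sigma_i(\theta-\alpha_i)<\pi$.

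We claim that $B\ne0$ on $\Gamma_C$, and that continuing $\theta$ along $\Gamma_C$ from the positive line $H_i$ to the negative line $H_j$ gives
\begin{equation}\label{eq:lift}
\alpha_j-\alpha_i=|I_C|.
\end{equation}
Write $I_C=[\alpha,\alpha']$ and let $x\in\Gamma_C$. The cells $C$ and $C^*$ lie in opposite quadrants formed by $H_i$ and $H_j$, and have the same recession cones as these quadrants. So $x_{C^*}-x$ is a nonzero recession direction of $C^*$. Its image $G_{C^*}(x_{C^*})-G_{C^*}(x)=-G_{C^*}(x)$ is then a nonzero recession direction of $G(C^*)$. The ray from $0$ in this direction never meets the boundary of $G(C^*)$, so the direction is not in $I_{C^*}=I_C$.

Consequently, $G_{C^*}$ has a continuous argument on $\Gamma_C$ with values in $(\alpha'-\pi,\alpha+\pi)$. At the endpoint on $H_i$, the vector $G_{C^*}$ is left of $b_i$, so the argument is in $(\alpha,\alpha+\pi)$. At the endpoint on $H_j$ it is right of $b_j$, so the argument is in $(\alpha'-\pi,\alpha')$. This proves the claim with $G_{C^*}$ in place of $B$. On $\Gamma_C$, the value of $G_C$ is a nonnegative multiple of $b_i$ or of $b_j$. Hence $G_{C^*}+tG_C$ does not vanish on $\Gamma_C$ for $0\le t\le1$, and at the endpoints it stays on the same sides of $b_i$ and $b_j$. The claim follows at $t=1$.

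Along the half of $\Gamma$ from $y_1$ to $y_1^*$, the selected argument changes by a multiple of $2\pi$. The other half passes through the opposite cells in the same order, so by \eqref{eq:lift} it produces the same change. The winding number of $B$ along $\Gamma$ is therefore even. If the zero of the invertible affine map $B$ were inside $\Gamma$, this number would be $\pm1$. So $B$ has a continuous argument $\theta$ on the whole closed disk. By \eqref{eq:side} it selects a single number $\alpha_i$ for each line. By \eqref{eq:lift}, each arc is an interval $[\alpha_i,\alpha_j]$ with $H_i$ positive and $H_j$ negative.

\emph{Step 4: conclusion for even $m$.} Let $H_1$ be the positive line with the least $\alpha_i$, and measure angles so that $\alpha_1=0$. Then $0<\theta(v_{1j})<\pi$ for all $j\ne1$. It follows that $0\le\alpha_j<\pi$ for positive lines and $0<\alpha_j<2\pi$ for negative lines. Take $\rho$ with a negative argument very close to $0$. No arc contains $\rho$, so $u(\rho)=0$. By \eqref{eq:alternate}, exactly $m/2$ of the vectors $b_j$ are left of $b_1$. Thus $4pq=m^2-4$, and \eqref{eq:corners} gives $u(-\rho)=3m-6$.

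Only $m/2-1$ of the vectors left of $b_1$ belong to positive lines. Hence some negative line $H_j$ has $\alpha_j<\pi$. The four cells with an unbounded edge on $H_j$ have arcs contained in $[0,\alpha_j]$, and these arcs miss $-\rho$. Therefore $3m-6\le2m-4$, which contradicts $m\ge4$.
\end{proof}

\section{Region counting \`a la McMullen}\label{sec:narrow}

The upper bound theorem of McMullen \cite{McMullen} implies that a polyhedron in $\RR^D$ defined by $H\ge1$ inequalities has $O_D(H^{\lfloor D/2\rfloor})$ faces. We apply it to a polyhedron that Hertrich and Loho \cite{HL} use as an extended formulation for input-convex networks. To count cells, no condition on the signs of the weights is needed.

\begin{proposition}[Cells as faces]\label{prop:ubt}
A network with $n$ inputs and a total of $U$ units of rank $k$ has $O_{n+U}(k^{\lfloor(n+U)/2\rfloor})$ cells.
\end{proposition}

\begin{proof}
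Take the $n$ input variables and one variable $y_u$ for each unit $u$. Each feature is an affine function of the variables of the previous layer. Let $Q\subseteq\RR^{n+U}$ be defined by the $kU$ inequalities stating that $y_u$ is at least each feature of $u$.

Given a cell with pattern $\pi$, turn the inequality with index $\pi_u$ into an equation for every $u$. These equations define an affine space of dimension $n$. The inputs in the cell, together with the values of the units, form a relatively open subset of this space that lies in $Q$. So the space is the affine hull of a face of $Q$. The face determines $\pi$, since $\pi_u$ is the least index whose inequality for $u$ is tight on the whole face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
\emph{Upper bound.} Divide the network into blocks, each consisting of a wide layer $l$ and the possibly empty run $J$ directly before it. On each cell of the preceding blocks, a block acts as a network with $n$ inputs. Apply Lemma~\ref{lem:helly}(c) in each cell of the layers in $J$. It bounds the number of cells of the block by a sum over the $\binom{n_l}n$ networks that keep only $n$ units of layer $l$. By Proposition~\ref{prop:ubt}, each of these has $O(k^e)$ cells, where $e=n+\lfloor\frac12\sum_{j\in J}n_j\rfloor$. Multiplying over the blocks gives the upper bound.

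\emph{Lower bound.} Let $\phi^+$ be the maximum of the $k$ affine functions that interpolate $t^2$ at consecutive points of $0,2,\dots,2k$. Define $\phi^-$ in the same way from the points $1,3,\dots,2k+1$. The function $z=(2k+1)(\phi^+-\phi^-)$ maps each of the $2k-1$ open unit intervals in $[1,2k]$ affinely onto $(-2k-1,2k+1)$. Its $j$th iterate therefore has $(2k-1)^j$ regular zeros at which all arguments of $\phi^\pm$ lie in these intervals. We call replacing a coordinate $t$ by $z(t)$ a \emph{fold}.

A sum of $q$ units represents any convex piecewise linear function of one variable with $q(k-1)$ breakpoints. In a wide inner layer, take $q=\lfloor n_l/2n\rfloor$ and fold every coordinate, with $q(k-1)+1$ in place of $k$. This gives at least $(qk)^n\ge(n_lk/4n)^n$ regular zeros, as in \cite[Proposition~3.11]{MRZ}. The last layer has $R_L\ge(n_Lk/2n)^n$. By Lemma~\ref{lem:compose}, it remains to perform $\lfloor\frac12\sum_{l\in J}n_l\rfloor$ folds in each run $J$.

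A pair of units can fold one coordinate $t$ and also carry another value $v$. Indeed, from the outputs $v+\epsilon\phi^\pm(t)$ an affine map recovers $z(t)$ and $v+\epsilon\phi^+(t)$. The regular zeros described above persist for small $\epsilon$, so we may argue as if $v$ were carried exactly.

Let $t_1,\dots,t_n$ be the current coordinates, and allow one additional \emph{stored} value $\phi^+(t_n)$. In a narrow layer put $a=\lfloor n_l/2\rfloor\le n-1$, and let $a$ pairs fold $t_1,\dots,t_a$.
\begin{itemize}[nosep]
\item If $n_l$ is even, then $a\ge n+1-a$. The pairs carry $t_{a+1},\dots,t_n$ and any stored value.
\item If $n_l$ is odd and nothing is stored, the pairs carry $t_{a+1},\dots,t_n$, which is possible as $a\ge n-a$. The remaining unit computes $\phi^+(t_n)$, and this value is stored.
\item If $n_l$ is odd and a value is stored, the pairs carry $t_{a+1},\dots,t_{n-1}$. The remaining unit computes $\phi^-(t_n)$ minus the stored value. This folds $t_n$ and clears the store.
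\end{itemize}
Any value still stored at the end of the run is discarded. Each layer contributes $\lfloor n_l/2\rfloor$ folds, and every two layers of odd width contribute one more, as required.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

The one-layer formula of \cite{MRZ} multiplies across wide layers up to a small relative error. For $n\ge2$ and widths at least $n$, it multiplies exactly only in the cases listed in Theorem~\ref{thm:exact}. We have not determined the exact value of $N(\Net)$ for general deep networks, and the following questions remain open.

\begin{itemize}[leftmargin=*]
\item Can the logarithm in Theorem~\ref{thm:main} be removed? It comes from the depth of the tree in Theorem~\ref{thm:tree}. Example~\ref{ex:main} shows that no more can be gained in general, but for $n\ge2$ we prove only that the deficit is positive.
\item For fixed widths and $k\to\infty$, Theorem~\ref{thm:narrow} gives the exponent of $k$ but not the leading constant.
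\item Theorem~\ref{thm:narrow} excludes inner layers of width at most $n$. Proposition~\ref{prop:ubt} still applies to them, but we do not have matching bounds for all such architectures.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BCLS}
A.~Balakin, S.~Cox, G.~Loho and B.~Sturmfels.
Maxout polytopes. arXiv:2509.21286, 2025.

\bibitem{BGT}
D.~Bulavka, A.~Goodarzi and M.~Tancer.
Optimal bounds for the colorful fractional Helly theorem. In \emph{Symposium on Computational Geometry}, 2021.

\bibitem{Goodfellow}
I.~Goodfellow, D.~Warde-Farley, M.~Mirza, A.~Courville and Y.~Bengio.
Maxout networks. In \emph{ICML}, 2013.

\bibitem{GEU}
A.~Goujon, A.~Etemadi and M.~Unser.
On the number of regions of piecewise linear neural networks. \emph{J. Comput. Appl. Math.}, 441:115667, 2024.

\bibitem{HL}
C.~Hertrich and G.~Loho.
Neural networks and (virtual) extended formulations. arXiv:2411.03006, 2024.

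\bibitem{HvdG}
P.~Hinz and S.~van de Geer.
A framework for the construction of upper bounds on the number of affine linear regions of ReLU feed-forward neural networks. arXiv:1806.01918, 2018.

\bibitem{HMST}
J.~Huchette, G.~Mu\~noz, T.~Serra and C.~Tsay.
When deep learning meets polyhedral theory: a survey. arXiv:2305.00241, 2023.

\bibitem{McMullen}
P.~McMullen.
The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.

\bibitem{Notes}
G.~Mont\'ufar.
Notes on the number of linear regions of deep neural networks. In \emph{SampTA}, 2017.

\bibitem{MPCB}
G.~Mont\'ufar, R.~Pascanu, K.~Cho and Y.~Bengio.
On the number of linear regions of deep neural networks. In \emph{NIPS}, 2014.

\bibitem{MRZ}
G.~Mont\'ufar, Y.~Ren and L.~Zhang.
Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. \emph{SIAM J. Appl. Algebra Geom.}, 6(4):618--649, 2022. Statement numbers refer to the April 2021 version, arXiv:2104.08135.

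\bibitem{Raghu}
M.~Raghu, B.~Poole, J.~Kleinberg, S.~Ganguli and J.~Sohl-Dickstein.
On the expressive power of deep neural networks. In \emph{ICML}, 2017.

\bibitem{STR}
T.~Serra, C.~Tjandraatmadja and S.~Ramalingam.
Bounding and counting linear regions of deep neural networks. In \emph{ICML}, 2018. arXiv:1711.02114.

\bibitem{SL}
Y.~Su and Y.~Liu.
Tight asymptotic bounds on the maximum number of linear regions of piecewise-linear Kolmogorov--Arnold networks. arXiv:2611.07973, 2026.

\bibitem{Wegner}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets. \emph{Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}

\end{document}
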